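\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[a4paper, margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Null}{Null}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divergence}{div}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\abs[1]{\lvert#1\rvert}

\title{A Short Proof of Morse Index Stability\\ for Sacks-Uhlenbeck Maps into a Sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Da Lio, Rivi\`ere and Schlagenhauf proved that the Morse index plus nullity is upper semicontinuous, as $p\searrow2$, along bubbling sequences of critical points $u:\Sigma\to\Sn$ of
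$$E_p(u)=\int_\Sigma\left(1+\abs{\nabla u}^2\right)^{p/2}\,dvol_\Sigma .$$
We give a short proof of this theorem for an arbitrary bubble tree. The negative term of the second variation has a Jacobian structure, and an elementary Wente type inequality shows that it vanishes in the necks. The energy identity, the no-neck property and decay estimates for the gradient are not needed. A separate short argument recovers the pointwise neck estimate of the same authors in a sharper form.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $(\Sigma,h)$ be a closed Riemann surface with a smooth conformal metric and let $\Sn\subset\R^{n+1}$ be the unit sphere. Harmonic maps $u:\Sigma\to\Sn$ are the critical points of
\begin{equation}
E(u)\coloneqq\int_\Sigma\abs{\nabla u}^2\,dvol_\Sigma .
\end{equation}
Since $E$ fails the Palais-Smale condition, Sacks and Uhlenbeck \cite{SU} replaced it by
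\begin{equation}
E_p(u)\coloneqq\int_\Sigma\left(1+\abs{\nabla u}^2\right)^{p/2}\,dvol_\Sigma ,\qquad p>2 .
\end{equation}
As $p\searrow2$, critical points of bounded energy subconverge to a harmonic map $u_\infty$ together with finitely many harmonic spheres $v_\infty^1,\dots,v_\infty^Q$, the bubbles. For general targets, energy can be lost in the necks that join these pieces \cite{LW10,LW15}. Li and Zhu \cite{LZ} showed that this does not happen for the sphere, and Bayer and Roberts \cite{BR} extended their result to homogeneous targets.

Min-max constructions come with information on the Morse index, which one would like to carry to the limit. For sequences of harmonic maps, upper semicontinuity of the index plus nullity was obtained by Yin \cite{Y1,Y2}, by Da Lio, Gianocca and Rivi\`ere \cite{DGR} and by Hirsch and Lamm \cite{HL}; see \cite{DRS26} for degenerating domains. For Sacks-Uhlenbeck sequences the result is due to Da Lio, Rivi\`ere and Schlagenhauf.

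\begin{theorem}[{\cite[Theorem 1.1]{DRS}}]\label{main}
Let $p_k\searrow2$ and let $u_k:\Sigma\to\Sn$ be critical points of $E_{p_k}$ with $E_{p_k}(u_k)\le\Lambda$, which bubble tree converge to $(u_\infty,v_\infty^1,\dots,v_\infty^Q)$. Then for all large $k$
\begin{equation}\label{mainineq}
\Ind_{E_{p_k}}(u_k)+\Null_{E_{p_k}}(u_k)\le\Ind_E(u_\infty)+\Null_E(u_\infty)+\sum_{i=1}^Q\left(\Ind_E(v^i_\infty)+\Null_E(v^i_\infty)\right).
\end{equation}
\end{theorem}

The proof in \cite{DRS} is written for one bubble. It combines a Hodge decomposition, a nonlinear commutator estimate and Lorentz space estimates to obtain the energy identity. A monotonicity formula, a weighted Wente inequality and a dyadic iteration then give a pointwise bound for $\nabla u_k$ in the neck. This bound determines a weighted eigenvalue problem, whose eigenfunctions are followed to the limit. Schlagenhauf \cite{Sch} treats homogeneous targets along the same lines.

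We replace these steps by one identity. If $u$ is a critical point of $E_p$ and $a=(1+\abs{\nabla u}^2)^{p/2-1}$, then the one-forms $\omega^{jl}=a*(u^jdu^l-u^ldu^j)$ are closed, and for every function $f$
\begin{equation}\label{introid}
a\,\abs{\nabla u}^2f^2\,dvol_\Sigma=\sum_{j,l}(fu^j)\,d(fu^l)\wedge\omega^{jl}.
\end{equation}
The left-hand side is the negative term of the second variation. The integral of the right-hand side is a Wente type trilinear form. It is small as soon as $\omega^{jl}$ is small in a scale invariant sense, and in the necks this follows from $\varepsilon$-regularity alone. Hence variations on which the second variation is nonpositive lose no mass in the necks (Theorem \ref{quant}), and \eqref{mainineq} follows by taking weak limits and counting dimensions.

Several ingredients are known. The conservation law $d\omega^{jl}=0$ and its use with Wente's inequality \cite{We} are classical, see \cite{He}. Pairing a Jacobian structure with weak $L^2$ smallness in necks is an idea of Lin and Rivi\`ere \cite{LiRi}, developed in \cite{LR,LZ}. The normalization $\int(1+\abs{\nabla u}^2)\abs w^2=1$ of a variation $w$, and the plan of showing that it splits among the limit maps, come from Hirsch and Lamm \cite{HL}, who use the eigenfunction equation and gradient decay for this purpose. The new point is to apply the Jacobian structure to $fu$ with $f$ arbitrary, so that the variations need not solve any equation.

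The other main estimate of \cite{DRS} plays no role in our proof. For completeness we show that it also follows quickly from the conservation law.

\begin{theorem}\label{pointwise}
Fix $\beta\in(0,2)$ and a relatively compact conformal chart of $\Sigma$. There are $\varepsilon_1,C>0$ with the following property. Let $u:\Sigma\to\Sn$ be a critical point of $E_p$ with $2\le p\le2+\varepsilon_1$. Let $\{\abs x\le R\}$ be any disc in the chart, with $x$ measured from its center, and let $0<r<R$. If $\epsilon\coloneqq\sup_{r\le\abs x\le R}\abs x\abs{\nabla u}\le\varepsilon_1$, then
\begin{equation}
\abs x^2\abs{\nabla u(x)}^2\le C\epsilon^2\left[\left(\frac{\abs x}{R}\right)^\beta+\left(\frac r{\abs x}\right)^\beta\right]\qquad\text{for } r\le\abs x\le R .
\end{equation}
\end{theorem}

On a neck, where $R=\eta$ and $r=\delta_k/\eta$, this is \cite[Theorem 1.2]{DRS} without its additive term and with the range $\beta<\log_2(3/2)$ enlarged to $\beta<2$.

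Theorem \ref{main} is proved in Sections \ref{secprelim}--\ref{secindex}. Besides standard facts on Sobolev spaces and linear elliptic operators, the proof uses only the regularity theory of \cite{SU} and the analyticity of harmonic maps. Section \ref{secpointwise} proves Theorem \ref{pointwise}. The Appendix compares two definitions of bubble tree convergence.

\section{Preliminary definitions and results}\label{secprelim}

A critical point $u:\Sigma\to\Sn$ of $E_p$, $p\ge2$, is called a $p$-harmonic map. It solves
\begin{equation}\label{EL}
-\divergence(a\nabla u)=a\abs{\nabla u}^2u,\qquad a\coloneqq\left(1+\abs{\nabla u}^2\right)^{p/2-1}.
\end{equation}
We omit the volume element from the integrals of functions.

\begin{definition}[Morse index and nullity]
On $V_u\coloneqq\{w\in W^{1,2}(\Sigma;\R^{n+1})\ ;\ w\cdot u=0\text{ a.e.}\}$ the second variation of $E_p$ is
\begin{equation}\label{Q}
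Q_u(w)=p\int_\Sigma a\left(\abs{\nabla w}^2-\abs{\nabla u}^2\abs w^2\right)+p(p-2)\int_\Sigma a\,\frac{(\nabla u\cdot\nabla w)^2}{1+\abs{\nabla u}^2}.
\end{equation}
The index of $u$ is the largest dimension of a subspace on which $Q_u$ is negative definite, and the nullity is the dimension of the kernel of $Q_u$. For $p=2$ these are $\Ind_E$ and $\Null_E$. A bubble is regarded as a smooth harmonic map on the round sphere $\C\cup\{\infty\}$.
\end{definition}

\begin{lemma}[{$\varepsilon$-regularity, \cite[Sections 2 and 3]{SU}}]\label{epsreg}
There are $p_0>2$ and $\varepsilon_0,r_0,C_0>0$ such that every $p$-harmonic map with $2\le p<p_0$ is smooth and satisfies, for all $x\in\Sigma$ and $r\le r_0$,
$$\int_{B_r(x)}\abs{\nabla u}^2\le\varepsilon_0\quad\Longrightarrow\quad r\abs{\nabla u(x)}\le C_0\norm{\nabla u}_{L^2(B_r(x))}.$$
\end{lemma}

We take $r_0$ smaller than the injectivity radius. For a finite set $P\subset\Sigma$ we put
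$$\rho_P\coloneqq\min\{r_0,\dist(\cdot,P)\},\qquad\rho_\emptyset\coloneqq r_0 .$$

The base and the bubbles are treated with the same notation. Put $\Sigma^0=\Sigma$, $v^0=u_\infty$ and $\phi^0_k=\mathrm{id}$. For $1\le i\le Q$ put $\Sigma^i=\C\cup\{\infty\}$ with the round metric, $v^i=v^i_\infty$ and
$$\phi_k^i(z)=x_k^i+\delta_k^iz .$$
Here $\delta^i_k\to0$, the points $x_k^i$ converge in $\Sigma$, and $\phi_k^i$ is written in a fixed conformal chart around their limit. Given finite sets $Z^i\subset\Sigma^i$, with $0,\infty\in Z^i$ for $i\ge1$, we define
\begin{equation}
\begin{aligned}
K^i_\eta&\coloneqq\{z\in\Sigma^i\ ;\ \dist(z,Z^i)\ge\eta\},&\qquad A_k(\eta)&\coloneqq\Sigma\setminus\bigcup_{i=0}^Q\phi_k^i(K^i_\eta),\\
P_k&\coloneqq Z^0\cup\bigcup_{i=1}^Q\phi^i_k(Z^i\setminus\{\infty\}),&\rho_k&\coloneqq\rho_{P_k}.
\end{aligned}
\end{equation}
The set $A_k(\eta)$ is the neck region. The number of points of $P_k$ is bounded independently of $k$.

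\begin{definition}[Bubble tree convergence]\label{tree}
Let $v^i:\Sigma^i\to\Sn$ be smooth harmonic maps, nonconstant for $i\ge1$. We say that $u_k$ bubble tree converges to $(v^0,\dots,v^Q)$ if $\phi_k^i$ and $Z^i$ can be chosen so that:
\begin{itemize}
\item[(B1)] $u_k\circ\phi_k^i\to v^i$ in $C^1_{loc}(\Sigma^i\setminus Z^i)$ for $0\le i\le Q$;
\item[(B2)] for each $\eta>0$ the sets $\phi_k^i(K^i_\eta)$ are pairwise disjoint when $k$ is large;
\item[(B3)] $\displaystyle\lim_{\eta\searrow0}\limsup_{k\to\infty}\sup_{x\in A_k(\eta)}\int_{B_{\rho_k(x)/2}(x)}\abs{\nabla u_k}^2=0$.
\end{itemize}
\end{definition}

The one-bubble definition of \cite{DRS} implies this one, with $Z^0=\{\lim x^1_k\}$ and $Z^1=\{0,\infty\}$. Indeed, (B3) then follows from the smallness of the energy on dyadic annuli, which is assumed there, and from the $C^1$ convergence of $u_k\circ\phi_k^1$ near $0$. In general, (B3) only says that no bubble has been left out of the list, as we check in the Appendix. Constant (``ghost'') components of the tree belong to the neck region and are not counted in \eqref{mainineq}.

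From now on $u_k$ is as in Theorem \ref{main} and $a_k=(1+\abs{\nabla u_k}^2)^{p_k/2-1}$. Constants $C$ are independent of $k$ and $\eta$, provided that $k$ is large in terms of $\eta$. By (B3) and Lemma \ref{epsreg},
\begin{equation}\label{small}
\epsilon_k(\eta)\coloneqq\sup_{A_k(\eta)}\rho_k\abs{\nabla u_k}\qquad\text{satisfies}\qquad\lim_{\eta\searrow0}\limsup_{k\to\infty}\epsilon_k(\eta)=0 .
\end{equation}

The following facts about $a_k$ are known, compare \cite{LW10,LZ}. We include the proof.

\begin{lemma}\label{weight}
We have $1\le a_k\le C$ on $\Sigma$. Along a subsequence, $a_k\circ\phi_k^i$ converges a.e.\ on $\Sigma^i$ to a constant $\lambda_i\ge1$, for each $i$.
\end{lemma}

\begin{proof}
Suppose that $M=\abs{\nabla u_k(x)}$ is so large that $r\coloneqq2C_0\sqrt{\varepsilon_0}/M\le r_0$. By Lemma \ref{epsreg} the energy in $B_r(x)$ exceeds $\varepsilon_0$. H\"older's inequality then gives
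$$\varepsilon_0^{p_k/2}\le\Lambda\,\abs{B_r(x)}^{p_k/2-1}\le CM^{2-p_k}.$$
Thus $M^{p_k-2}\le C$, which proves the first claim.

By (B1), $a_k\to1$ on $\Sigma\setminus Z^0$. For $i\ge1$ write
$$a_k\circ\phi_k^i=(\delta_k^i)^{2-p_k}\,G_k^{p_k/2-1},\qquad G_k\coloneqq(\delta_k^i)^2\left(1+\abs{\nabla u_k}^2\circ\phi_k^i\right).$$
By (B1), $G_k$ has a finite positive limit at each point outside $Z^i$ where $\nabla v^i\ne0$. Almost every point is of this kind, since $v^i$ is nonconstant and real analytic \cite{Mo}. Hence $G_k^{p_k/2-1}\to1$ a.e. The numbers $(\delta_k^i)^{2-p_k}\ge1$ are therefore bounded, and we let $\lambda_i$ be their limit along a subsequence.
\end{proof}

The value of $\lambda_i$ will not matter, because multiplying a quadratic form by a positive constant changes neither its index nor its nullity.

\section{Weighted energy quantization}\label{secquant}

This section contains the analytic part of the proof.

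\begin{theorem}\label{quant}
Let $f_k\in W^{1,2}(\Sigma)$ satisfy
\begin{equation}\label{bound}
\sup_k\int_\Sigma\abs{\nabla f_k}^2+\left(1+\abs{\nabla u_k}^2\right)f_k^2<\infty .
\end{equation}
Then along a subsequence there are $f^i\in W^{1,2}(\Sigma^i)$ such that $f_k\circ\phi_k^i\to f^i$ weakly in $W^{1,2}_{loc}$ and strongly in $L^2_{loc}$, on $\Sigma$ if $i=0$ and on $\C$ if $i\ge1$. Moreover,
\begin{equation}\label{noloss}
\lim_{\eta\searrow0}\limsup_{k\to\infty}\int_{A_k(\eta)}\abs{\nabla u_k}^2f_k^2=0 .
\end{equation}
\end{theorem}

The case $f_k\equiv1$ is the quantization of the Dirichlet energy proved in \cite{LZ}.

\subsection{The Jacobian structure}

\begin{lemma}\label{jacobian}
Let $u$ be a smooth $p$-harmonic map into $\Sn$. The one-forms
$$\omega^{jl}\coloneqq a*(u^jdu^l-u^ldu^j),\qquad1\le j,l\le n+1,$$
are closed. For $f\in W^{1,2}(\Sigma)$ the map $F\coloneqq fu$ satisfies
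\begin{equation}\label{id}
\sum_{j,l}F^j\,dF^l\wedge\omega^{jl}=a\abs{\nabla u}^2f^2\,dvol_\Sigma,\qquad\abs{\nabla F}^2=\abs{\nabla f}^2+\abs{\nabla u}^2f^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{EL}, $\divergence(a(u^j\nabla u^l-u^l\nabla u^j))=0$, so $\omega^{jl}$ is closed. We have
$$F^jdF^l=u^ju^lf\,df+f^2u^jdu^l .$$
The first term is symmetric in $j,l$ and drops out of the sum. From $\abs u=1$ and $u\cdot du=0$ we get $\sum_ju^j\omega^{jl}=a*du^l$. This gives the first identity. The second follows from the same two relations.
\end{proof}

\subsection{A Wente type inequality}

The next lemma can be deduced from the Hardy space estimate for Jacobians \cite{CLMS}; see also \cite{Be}. We give a direct proof, which adapts the classical polar coordinate argument for Wente's inequality \cite{We,BC}.

\begin{lemma}\label{wente}
Let $P\subset\Sigma$ have at most $m$ points and let $\omega$ be a smooth closed one-form on $\Sigma$. Then for all $f,g\in W^{1,2}(\Sigma)$
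\begin{equation}\label{wenteineq}
\left|\int_\Sigma f\,dg\wedge\omega\right|\le C(\Sigma,m)\,\norm{\rho_P\,\omega}_{L^\infty}\norm f_{W^{1,2}}\norm g_{W^{1,2}}.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $f,g$ are smooth and $\abs\omega\le1/\rho_P$. We argue by induction on $m$. For $P=\emptyset$ the claim is the Cauchy-Schwarz inequality.

\textbf{1.) Removing one point.} Let $x\in P$, $P'=P\setminus\{x\}$, $r=\rho_{P'}(x)$ and $s=\dist(\cdot,x)$. Since $\rho_{P'}$ is $1$-Lipschitz and $\rho_P=\min\{s,\rho_{P'}\}$,
$$\rho_P=s\ \text{ in }B_{r/2}(x),\qquad\rho_{P'}\le5\rho_P\ \text{ outside }B_{r/4}(x).$$
Write $\omega=db_0$ in $B_{r/2}(x)$. As $\abs{db_0}\le1/s$, we can choose the additive constant so that $\abs{b_0}\le C$ on $B_{r/2}(x)\setminus B_{r/4}(x)$. Let $b=\chi b_0$, where $\chi\in C_c^\infty(B_{r/2}(x);[0,1])$ equals $1$ on $B_{r/4}(x)$ and $\abs{d\chi}\le C/r$. Then $\abs{db}\le C/s$. The closed form $\omega-db$ vanishes on $B_{r/4}(x)$, and hence $\abs{\omega-db}\le C/\rho_{P'}$ on $\Sigma$. The induction hypothesis applies to it, and it remains to treat $db$.

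\textbf{2.) The estimate at one point.} Use geodesic polar coordinates $(s,\theta)$ at $x$, and denote by a bar the mean value in $\theta$. From $\abs{db}\le C/s$ we get $\abs{b-\bar b}\le C$ and $\abs{\bar b'}\le C/s$. Split $db=d(b-\bar b)+d\bar b$. We apply Stokes' theorem to the first part and use $\int_0^{2\pi}\partial_\theta g\,d\theta=0$ in the second:
$$\int_\Sigma f\,dg\wedge db=\int_\Sigma(b-\bar b)\,df\wedge dg-\int_0^{r/2}\bar b'(s)\int_0^{2\pi}(f-\bar f)\,\partial_\theta g\ d\theta\,ds .$$
The first term is bounded by $C\norm{\nabla f}_{L^2}\norm{\nabla g}_{L^2}$. By the Poincar\'e inequality on the circle, the second is bounded by
$$C\int_0^{r/2}\norm{\partial_\theta f}_{L^2(d\theta)}\norm{\partial_\theta g}_{L^2(d\theta)}\,\frac{ds}s\le C\norm{\nabla f}_{L^2}\norm{\nabla g}_{L^2}.\qedhere$$
\end{proof}

\subsection{No loss of mass in the necks}

\begin{proof}[Proof (of Theorem \ref{quant})]
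\textbf{1.) The limits.} For $i=0$ we use Rellich's theorem. Let $i\ge1$. The integrals of $\abs{\nabla f_k}^2$ and $\abs{\nabla u_k}^2f_k^2$ are conformally invariant. Since $v^i$ is nonconstant, (B1) gives a fixed disc on which $\abs{\nabla(u_k\circ\phi_k^i)}\ge c>0$. By \eqref{bound}, $f_k\circ\phi_k^i$ is bounded in $L^2$ on this disc, and by the Poincar\'e inequality it is bounded in $W^{1,2}_{loc}(\C)$. A subsequence therefore converges as stated to some $f^i$ with $\nabla f^i\in L^2(\C)$. As a point has zero capacity, $f^i\in W^{1,2}(\Sigma^i)$.

\textbf{2.) Cutting off the closed forms.} Let $\omega_k$ be one of the forms $\omega_k^{jl}$ associated with $u_k$. By Lemma \ref{weight}, $\abs{\omega_k}\le C\abs{\nabla u_k}$. For small $\eta$ the set $T^i_\eta\coloneqq K^i_\eta\setminus K^i_{2\eta}$ is a disjoint union of annuli, one around each point of $Z^i$.

On each of these annuli $(\phi_k^i)^*\omega_k=db$ for some function $b$. Indeed, the annulus lies in a disc on which this form is defined and closed, namely a small disc of $\Sigma$ if $i=0$ and a large disc of $\C$ if $i\ge1$. By (B1) and the smoothness of $v^i$ we have $\abs{db}\le C$ in the metric of $\Sigma^i$, so we may arrange that $\abs b\le C\eta$. Let $\chi$ be a cutoff on the annulus, equal to $1$ near the circle of radius $\eta$ and to $0$ near the circle of radius $2\eta$, with $\abs{d\chi}\le C/\eta$. By (B2), the prescriptions
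$$\widetilde\omega_k=\omega_k\ \text{ on }A_k(\eta),\qquad(\phi_k^i)^*\widetilde\omega_k=d(\chi b)\ \text{ on each annulus of }T^i_\eta,\qquad\widetilde\omega_k=0\ \text{ on }\phi_k^i(K^i_{2\eta})$$
define a smooth closed one-form on $\Sigma$, and
\begin{equation}\label{trans}
\abs{(\phi_k^i)^*\widetilde\omega_k}\le C\qquad\text{on }T^i_\eta .
\end{equation}
On $T^i_\eta$ we also have $\rho_k\circ\phi_k^i\le C\eta\abs{d\phi_k^i}$. This is clear for $i=0$. For $i\ge1$, around a finite point of $Z^i$ we have $\rho_k\circ\phi_k^i\le C\eta\delta_k^i$ and $\abs{d\phi_k^i}\ge\delta_k^i/C$. Around $\infty$ we have $\rho_k\circ\phi_k^i\le C\delta_k^i/\eta$ and $\abs{d\phi_k^i}\ge\delta_k^i/(C\eta^2)$. Since $\phi_k^i$ is conformal, \eqref{trans} and \eqref{small} yield
\begin{equation}\label{tildesmall}
\rho_k\abs{\widetilde\omega_k}\le C\left(\epsilon_k(\eta)+\eta\right)\qquad\text{on }\Sigma .
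\end{equation}

\textbf{3.) Conclusion.} By \eqref{bound} and \eqref{id}, the maps $F_k=f_ku_k$ are bounded in $W^{1,2}(\Sigma)$, and
$$\int_{A_k(\eta)}a_k\abs{\nabla u_k}^2f_k^2=\sum_{j,l}\left(\int_\Sigma F_k^j\,dF_k^l\wedge\widetilde\omega_k^{jl}-\sum_{i=0}^Q\int_{\phi_k^i(T^i_\eta)}F_k^j\,dF_k^l\wedge\widetilde\omega_k^{jl}\right).$$
We estimate the integrals over $\Sigma$ by Lemma \ref{wente} and \eqref{tildesmall}. We pull the others back to $T^i_\eta$ and use \eqref{trans} and the Cauchy-Schwarz inequality. Since $a_k\ge1$, this gives
$$\limsup_{k\to\infty}\int_{A_k(\eta)}\abs{\nabla u_k}^2f_k^2\le C\left(\limsup_{k\to\infty}\epsilon_k(\eta)+\eta+\sum_{i=0}^Q\norm{f^i}_{L^2(T^i_\eta)}\right).$$
The right-hand side tends to $0$ with $\eta$, by \eqref{small} and because $f^i\in L^2(\Sigma^i)$.
\end{proof}

\section{Stability of the Morse Index}\label{secindex}

\begin{proof}[Proof (of Theorem \ref{main})]
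Let $N_i=\Ind_E(v^i)+\Null_E(v^i)$ and $N=1+\sum_{i=0}^QN_i$. The Jacobi operator of $v^i$ is elliptic and self-adjoint on the closed surface $\Sigma^i$. Hence $N_i$ is finite, and $Q_{v^i}$ is positive definite on a subspace $V_i^+\subset V_{v^i}$ of codimension $N_i$.

Suppose that \eqref{mainineq} fails along a subsequence. The sum of a negative subspace and the kernel of $Q_{u_k}$ is direct, and $Q_{u_k}\le0$ on it. So there are linear maps $L_k:\R^N\to V_{u_k}$ such that, for every $c\in\R^N$, the field $w_k=L_kc$ satisfies
\begin{equation}\label{normal}
Q_{u_k}(w_k)\le0,\qquad\int_\Sigma\left(1+\abs{\nabla u_k}^2\right)\abs{w_k}^2=\abs c^2 .
\end{equation}
The last term of \eqref{Q} is nonnegative, so Lemma \ref{weight} gives
$$\int_\Sigma\abs{\nabla w_k}^2\le\int_\Sigma a_k\abs{\nabla w_k}^2\le\int_\Sigma a_k\abs{\nabla u_k}^2\abs{w_k}^2\le C\abs c^2 .$$
Thus the components of $w_k$ satisfy \eqref{bound}. Apply Theorem \ref{quant} to them for $c$ in a basis of $\R^N$, and pass to a subsequence as in Lemma \ref{weight}. By linearity, for every $c$ we have $w_k\circ\phi_k^i\to w^i$ in the sense of Theorem \ref{quant}, and \eqref{noloss} holds for $w_k$. The relation $w_k\cdot u_k=0$ passes to the limit. We obtain a linear map
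$$L:\R^N\to V_{v^0}\times\dots\times V_{v^Q},\qquad Lc=(w^0,\dots,w^Q).$$

\textbf{Claim 1.} $L$ is injective.

If $Lc=0$, then $\int_\Sigma\abs{w_k}^2\to0$. By (B1), also $\int_{\phi_k^i(K^i_\eta)}\abs{\nabla u_k}^2\abs{w_k}^2\to0$ for all $i$ and $\eta$. Together with \eqref{noloss} and \eqref{normal}, this gives $c=0$.

\medskip
\textbf{Claim 2.} $\sum_{i=0}^Q\lambda_i\,Q_{v^i}(w^i)\le0$ for every $c$.

By \eqref{Q}, \eqref{normal} and (B2),
$$\sum_{i=0}^Q\int_{\phi_k^i(K^i_\eta)}a_k\left(\abs{\nabla w_k}^2-\abs{\nabla u_k}^2\abs{w_k}^2\right)\le C\int_{A_k(\eta)}\abs{\nabla u_k}^2\abs{w_k}^2 .$$
Pull the $i$-th integral back to $K^i_\eta$ by conformal invariance. There $a_k\circ\phi_k^i\to\lambda_i$ boundedly and a.e. Hence $(a_k\circ\phi_k^i)^{1/2}\,\nabla(w_k\circ\phi_k^i)$ converges weakly in $L^2$ to $\lambda_i^{1/2}\,\nabla w^i$. The potential term converges by (B1) and the strong $L^2$ convergence of $w_k\circ\phi_k^i$. By weak lower semicontinuity,
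$$\sum_{i=0}^Q\lambda_i\int_{K^i_\eta}\left(\abs{\nabla w^i}^2-\abs{\nabla v^i}^2\abs{w^i}^2\right)\le C\limsup_{k\to\infty}\int_{A_k(\eta)}\abs{\nabla u_k}^2\abs{w_k}^2 .$$
Letting $\eta\searrow0$ and using \eqref{noloss} proves Claim 2.

\medskip
By Claim 1 the image of $L$ has dimension $N$. It therefore contains a nonzero element of $V_0^+\times\dots\times V_Q^+$, which has codimension $N-1$. Since all $\lambda_i$ are positive, this contradicts Claim 2.
\end{proof}

\begin{remark}[Homogeneous targets]
The same argument gives the theorem of \cite{Sch}. On a closed homogeneous manifold $\mathcal N$, isometrically embedded in a Euclidean space, there are finitely many Killing fields $\xi_l$ and smooth tangent fields $Y_l$ with $X=\sum_l(X\cdot\xi_l)Y_l$ for all tangent vectors $X$; see \cite{He,Sch}. The forms $\omega^l=a*(du\cdot\xi_l(u))$ are closed, and \eqref{id} becomes
$$a\abs{\nabla u}^2f^2\,dvol_\Sigma=\sum_l\Big(fY_l(u)\cdot d(fu)-\big(fY_l(u)\cdot u\big)\,df\Big)\wedge\omega^l .$$
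Each function on the right is $f$ times a smooth function of $u$, so the proof of Theorem \ref{quant} is unchanged. In \eqref{Q}, the term $\abs{\nabla u}^2\abs w^2$ is replaced by $\mathrm{II}_u(\nabla u,\nabla u)\cdot\mathrm{II}_u(w,w)$, where $\mathrm{II}$ is the second fundamental form. This term is conformally invariant after integration, converges under (B1) and is bounded by $C\abs{\nabla u}^2\abs w^2$, which is all that the proof above requires.
\end{remark}

\section{Pointwise Control of the Gradient in the Neck Regions}\label{secpointwise}

This section is not needed for Theorem \ref{main}. We use a standard blow-up in a weighted supremum norm, a variant of the three-circle method (see \cite{LQ}). As in \cite{DRS}, the logarithmic mode is excluded because a flux vanishes. Derivatives are now Euclidean.

\begin{proof}[Proof (of Theorem \ref{pointwise})]
Let $\gamma=\beta/2\in(0,1)$ and $\psi(x)=(\abs x/R)^\gamma+(r/\abs x)^\gamma$. It suffices to prove $\abs x\abs{\nabla u}\le C\epsilon\psi$. Suppose that this fails. Then there are data $u_k,p_k,r_k,R_k,\epsilon_k$ with $p_k\to2$ and $\epsilon_k\to0$ such that the maximum of $\abs x\abs{\nabla u_k}/\psi_k$ on the annulus exceeds $k\epsilon_k$. Let $y_k$ be a maximum point and set
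$$m_k=\abs{y_k}\abs{\nabla u_k(y_k)}\le\epsilon_k,\qquad g_k(z)=\frac{u_k(y_kz)-u_k(y_k)}{m_k}.$$
Since $\psi_k(y_k)<1/k$, the rescaled annuli exhaust $\C\setminus\{0\}$. On them
$$\abs{\nabla g_k(1)}=1,\qquad\abs z\abs{\nabla g_k(z)}\le\frac{\psi_k(y_kz)}{\psi_k(y_k)}\le\max\{\abs z^\gamma,\abs z^{-\gamma}\}.$$
Expanding the divergence in \eqref{EL} gives
$$\abs{\Delta g_k}\le C(p_k-2)\left(\abs{\nabla^2g_k}+\abs{\nabla g_k}\right)+m_k\abs{\nabla g_k}^2 .$$
Apply the Calder\'on-Zygmund inequality to $\zeta g_k$, with $\zeta$ a cutoff. The term $C(p_k-2)\abs{\nabla^2(\zeta g_k)}$ can be absorbed, so $g_k$ is bounded in $W^{2,4}_{loc}$. A subsequence converges in $C^1_{loc}(\C\setminus\{0\})$ to a harmonic function $g$ with $\abs{\nabla g(1)}=1$. The holomorphic function $z\partial_zg$ is bounded by $\max\{\abs z^\gamma,\abs z^{-\gamma}\}$, and hence it is constant. As $g$ is real and single valued, $g=\nu\log\abs z$ for a unit vector $\nu\in\R^{n+1}$.

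Since $m_k\to0$, we may assume that $U_k(z)\coloneqq u_k(y_kz)$ converges uniformly on $\{\abs z=1\}$ to a point $e\in\Sn$. From $U_k\cdot\partial_rg_k=0$ we get $e\cdot\nu=0$. The forms $\omega_k^{jl}$ are closed on the whole disc $\{\abs x\le\abs{y_k}\}$, so their integrals over its boundary vanish. Multiplying by $e^j\nu^l/m_k$ and summing, we find
$$\int_{\abs z=1}a_k(y_kz)\,\Big[(U_k\cdot e)(\partial_rg_k\cdot\nu)-(U_k\cdot\nu)(\partial_rg_k\cdot e)\Big]\,d\theta=0 .$$
This is impossible for large $k$, because $a_k>0$ and the bracket tends uniformly to $1$.
\end{proof}

\appendix
\section{Appendix}
\subsection{On the Definition of Bubble Tree Convergence}

Bubble trees are often described by extracting bubbles until none is left. We check by the usual point selection argument that this description leads to Definition \ref{tree}.

A \emph{scale} is a sequence $(x_k,\delta_k)$ with $x_k$ convergent and $\delta_k\to0$. Two scales are \emph{separated} if
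$$\frac{\delta_k}{\delta_k'}+\frac{\delta_k'}{\delta_k}+\frac{\dist(x_k,x_k')}{\delta_k+\delta_k'}\to\infty .$$
A scale \emph{carries a bubble} if $u_k(x_k+\delta_k\,\cdot)$ converges in $C^1_{loc}$, outside a finite set, to a nonconstant harmonic sphere. We use the following result of \cite[Sections 3 and 4]{SU}. At any scale, a subsequence of the rescaled maps converges in $C^1_{loc}$, outside a finite set, to a possibly constant harmonic sphere. The finite set can be taken disjoint from any open set on which the rescaled gradients are uniformly bounded.

\begin{lemma}\label{complete}
Let $u_k$ be $p_k$-harmonic with $p_k\searrow2$ and $E_{p_k}(u_k)\le\Lambda$, and let $u_k\to u_\infty$ in $C^1_{loc}$ outside a finite set. Suppose that $v^1,\dots,v^Q$ are carried by pairwise separated scales $(x_k^i,\delta_k^i)$, and that no subsequence has a bubble carried by a scale separated from all of these. Then a subsequence satisfies (B1)--(B3).
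\end{lemma}

\begin{proof}
Pass to a subsequence such that $(\phi_k^i)^{-1}(x_k^j)$ has a limit in $\Sigma^i$ for all $i\ge0$ and $j\ge1$. The limit is understood to be $\infty$ if $x_k^j$ lies outside the chart. Let $Z^i$ consist of these limits, the exceptional set of the convergence to $v^i$, and $\infty$ if $i\ge1$. Then (B1) holds.

\textbf{Proof of (B2).} Suppose that $\phi_k^i(z_k)=\phi_k^j(z_k')$ along a subsequence, with $i\ne j$, $z_k\in K^i_\eta$ and $z_k'\in K^j_\eta$. Put $\delta_k^0=1$. By separation we may assume that $\delta_k^j/\delta_k^i\to0$. Then $z_k$ has the same limit as $(\phi_k^i)^{-1}(x_k^j)$. This limit lies in $Z^i$, a contradiction.

\textbf{Proof of (B3).} If (B3) fails, then along a subsequence there are $\eta_k\to0$ and points $y_k\in A_k(\eta_k)$ such that the energy in $B_{r_k/2}(y_k)$ is bounded away from $0$, where $r_k=\rho_k(y_k)\le\eta_k$. Let $y_k'$ maximize
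$$\left(\tfrac34r_k-\dist(y,y_k)\right)\abs{\nabla u_k(y)},$$
and put $s_k=1/\abs{\nabla u_k(y_k')}$. The maximum is at least some $c>0$. Hence
$$cs_k\le r_k,\qquad\abs{\nabla u_k}\le2/s_k\ \text{ on }B_{cs_k/2}(y_k').$$
Along a subsequence, $(y_k',s_k)$ therefore carries a bubble. By hypothesis, there is an $i\ge1$ such that, along a further subsequence, $s_k$ is comparable to $\delta_k^i$ and $\dist(y_k',x_k^i)\le C\delta_k^i$. It follows that
$$\delta_k^i/C\le r_k\le4\rho_k(y_k')\le4\dist(y_k',x_k^i)\le C\delta_k^i .$$
Thus $\dist(y_k,x_k^i)\le C\delta_k^i$ and $\dist(y_k,P_k)\ge\delta_k^i/C$. This means that $y_k\in\phi_k^i(K^i_\eta)$ for a fixed $\eta>0$, which contradicts $y_k\in A_k(\eta_k)$.
\end{proof}

The hypotheses of Lemma \ref{complete} pass to subsequences. Consequently \eqref{mainineq} holds for all large $k$ under these hypotheses as well.

\end{document}
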